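\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\On}{{\mathcal O}_n}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\ess}{{\rm ess}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\spa}{span}

\begin{document}
\title{The ideal structures of crossed products of Cuntz algebras by quasi-free actions of arbitrary locally compact groups}
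\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize We classify all ideals of the full and the reduced crossed product of the Cuntz algebra $\On$, $2\le n\le\infty$, by any quasi-free action of any locally compact group $G$. For finite $n$, they correspond to the closed subsets of $\Prim(C(S^{2n-1})\rtimes G)$ which satisfy one invariance condition. We also list the primitive ideals which are not gauge invariant, and decide when the reduced crossed product is prime.}
\end{abstract}

\section{Introduction}

A unitary representation $\pi$ of a locally compact group $G$ on an $n$-dimensional Hilbert space $H$ defines a quasi-free action of $G$ on the Cuntz algebra $\On$.
For abelian $G$, A.~Kishimoto decided when the crossed product is simple \cite{Ki}.
T.~Katsura then found all its ideals, in \cite{Ka1} for finite $n$ and in \cite{Ka2} for $n=\infty$ and $\pi$ a direct sum of characters.
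The hardest part of these papers concerns the ideals which are not invariant under the gauge action.

The ideal structure is now known for much larger classes of algebras built from commutative data.
These include graph algebras \cite{HS}, which cover our crossed products up to Morita equivalence when $G$ is compact, the algebras of singly generated dynamical systems \cite{Ka4}, and the algebras of amenable second countable \'etale groupoids with abelian isotropy \cite{CN}.
For a general group, the crossed product is a Cuntz--Pimsner algebra over a noncommutative group $C^*$-algebra (see \cite{HN,MS}).
Its gauge invariant ideals are therefore described by \cite{Ka3}, and uniqueness theorems such as those of \cite{CKO} give sufficient conditions for the absence of other ideals.
Recently M.~Mukohara and Y.~Suzuki studied ideals and simplicity of Cuntz--Pimsner algebras through a crossed product decomposition, and characterized the simplicity of the reduced crossed products by quasi-free actions of locally compact groups \cite{MS}.
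As far as we know, the whole ideal lattice has not been described in this generality.

In this paper we describe it, with no assumption on $G$ or on $\pi$.
For finite $n$ the answer is as follows.
Let $\Sph$ be the unit sphere of $H$.
A representation $\tau$ of $C(\Sph)\rtimes G$ can be twisted by the equivariant vector bundle whose fiber at $v\in\Sph$ is $v^\perp$, and we call the result $\partial\tau$.
Then {\em the ideals of $\On\rtimes G$ correspond bijectively to the closed sets $Y=\supp\tau$ of $\Prim(C(\Sph)\rtimes G)$ which contain every $z$ such that $z|_G$ is weakly contained in $\partial\tau|_G$}.
Unlike the classification in \cite{Ka1}, this statement needs no case distinction.
The dual group, on which the arguments of \cite{Ka1} take place, is not available here.
We use instead the permutations of the tensor factors of $H^{\otimes k}$, which commute with $G$.
They show that a representation without symmetric vectors has a gauge invariant kernel, and that symmetric vectors can always be produced by weak containment.

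After fixing notation, we prove two results on gauge invariant kernels in Section~\ref{GI} (Lemma~\ref{compare} and Proposition~\ref{aperiodic}).
In Section~\ref{SPH} we show that every ideal is the kernel of the sum of a Fock representation and a representation induced from the sphere (Theorem~\ref{standard}).
Section~\ref{IDEAL} contains the classification, for Cuntz--Toeplitz algebras and ${\mathcal O}_\infty$ (Theorem~\ref{main}) and for $\On$ with $n$ finite (Theorem~\ref{mainfinite}).
There we also list the primitive ideals which are not gauge invariant, and obtain a necessary and sufficient condition for all ideals to be gauge invariant (Theorem~\ref{badthm}).
In Section~\ref{SIMPLE} we derive criteria for simplicity and for primeness (Theorems~\ref{simple} and~\ref{prime}).
The last section recovers the dichotomy of \cite{Ka1} and treats a motion group.

\section{Preliminaries}

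We fix a locally compact group $G$ and a strongly continuous unitary representation $\pi$ of $G$ on a separable Hilbert space $H$ of dimension $n\geq2$.
Inner products are linear in the second variable.
We choose an orthonormal basis $\{e_i\}$ of $H$ and put $\pi_{ij}(g)=\ip{e_i}{\pi(g)e_j}$.

Ideals are closed and two-sided.
Representations are nondegenerate, and may be zero.
We write $\rho\prec\rho'$ if $\ker\rho\supset\ker\rho'$, and $\rho\sim\rho'$ if the kernels are equal.
The support $\supp\rho$ is the set of primitive ideals containing $\ker\rho$.
Recall that weak containment $\prec$ of unitary representations is preserved by tensor products.
We set
$$\Gamma=\Prim C^*(G),\qquad \Gamma_r=\supp\lambda,\qquad F=\bigoplus_{k\geq0}\pi^{\otimes k},$$
where $\lambda$ is the left regular representation.
For a closed set $X\subset\Gamma$, we denote by $\sigma_X$ any representation with support $X$, and put $FX=\supp(F\otimes\sigma_X)$.
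We identify a primitive ideal with any irreducible representation having that kernel whenever the choice does not matter.

Let $\cT$ be the universal $C^*$-algebra generated by $n$ isometries $S_i$ with orthogonal ranges.
If $n=\infty$, then $\cT={\mathcal O}_\infty$.
If $n<\infty$, then $\On$ is the quotient of $\cT$ by the relation $\sum_iS_iS_i^*=1$.
Put $S(\xi)=\sum_i\ip{e_i}{\xi}S_i$ for $\xi\in H$.
The quasi-free action is given by $\alpha_g(S(\xi))=S(\pi(g)\xi)$.
We work with the full crossed product
$$A=\cT\rtimes_\alpha G,$$
of which all the other crossed products in this paper are quotients.
For a word $\mu=(i_1,\ldots,i_k)$ we write $|\mu|=k$, $S_\mu=S_{i_1}\cdots S_{i_k}$ and $e_\mu=e_{i_1}\otimes\cdots\otimes e_{i_k}$.
For $f\in C_c(G)$ we have $fS_j=\sum_iS_i\,(\pi_{ij}f)$ with convergence in norm.
Hence
$$A_0=\spa\{S_\mu fS_\nu^*\mid \mu,\nu\mbox{ words},\ f\in C_c(G)\}$$
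is dense in $A$.
The gauge action of $\T$ is $\beta_t(S_\mu fS_\nu^*)=t^{|\mu|-|\nu|}S_\mu fS_\nu^*$, and we put $E(x)=\int_\T\beta_t(x)\,dt$.
For a representation $\rho$ of $A$, continuity and positivity show that
\begin{equation}\label{Ezero}
\rho(E(x^*x))=0\iff\rho(\beta_t(x))=0\mbox{ for all }t\in\T.
\end{equation}

A representation $\rho$ of $A$ on $K$ amounts to a unitary representation $\rho|_G$ on $K$ together with an isometry $V:H\otimes K\to K$ intertwining $\pi\otimes\rho|_G$ and $\rho|_G$.
The relation is $V(\xi\otimes\eta)=S(\xi)\eta$, where, as often below, we omit the symbol $\rho$.
We define isometries $V_k:H^{\otimes k}\otimes K\to K$ by $V_k(e_\mu\otimes\eta)=S_\mu\eta$.
The representation of $G$ on the vacuum space $K^0=\ker V^*$ is denoted by $\rho^0$.
Thus
\begin{equation}\label{rec}
\rho|_G\cong\rho^0\oplus(\pi\otimes\rho|_G).
\end{equation}
We say that $\rho$ is of {\em Cuntz type} if $K^0=0$.
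For finite $n$, this means that $\rho$ factors through $\On\rtimes G$.

For a unitary representation $\sigma$ on $K_\sigma$, the {\em Fock representation} $\Lambda_\sigma$ acts on $\bigoplus_{k\geq0}H^{\otimes k}\otimes K_\sigma$ by creation operators and by $F\otimes\sigma$.
We have $\Lambda_\sigma^0=\sigma$ and $\Lambda_\sigma\circ\beta_t\cong\Lambda_\sigma$.
For any $\rho$, the subspace $\bigoplus_kV_k(H^{\otimes k}\otimes K^0)$ is reducing.
So $\rho$ is the direct sum of $\Lambda_{\rho^0}$ and a representation of Cuntz type.
This is the Wold decomposition \cite{Po}.

\begin{lemma}\label{limit}
Let $\rho$ be a representation of $A$ and let $(\eta_m)$ be a sequence of unit vectors in its space.
There are a representation $\rho'\prec\rho$ and a vector $\eta$ such that $\|\rho'(x)\eta\|\geq\liminf_m\|\rho(x)\eta_m\|$ for all $x\in A$, and $\rho'(s)\eta=0$ for all $s\in\cT$ with $\rho(s)\eta_m\to0$.
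\end{lemma}

\begin{proof}
The multiplier algebra $M(A)$ acts on the ultrapower of the Hilbert space along a free ultrafilter, and the essential subspace of $A$ is reducing.
Let $\rho'$ be the representation on this subspace, and let $\eta$ be the projection to it of the class of $(\eta_m)$.
\end{proof}

\section{Gauge invariant ideals}\label{GI}

We begin with a form of the gauge invariant uniqueness theorem.
It and Proposition~\ref{W} below are close to the results of \cite{Ka2,Ka3}, and we prove them in the form that we need.

\begin{lemma}\label{compare}
Let $\rho,\rho'$ be representations of $A$, and assume that $\ker\rho'$ is gauge invariant.
If $\rho|_G\prec\rho'|_G$ and $\rho^0\prec(\rho')^0$, then $\rho\prec\rho'$.
\end{lemma}

\begin{proof}
Let $x=\sum_lS_{\mu_l}f_lS_{\nu_l}^*\in A_0$ with $|\mu_l|=|\nu_l|\leq k$.
Denote by $e_{\mu,\nu}$ the matrix units.
For a unitary representation $\sigma$ and $j\leq k$, put
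$$x_j(\sigma)=\sum_{|\mu_l|\leq j}e_{\mu_l,\nu_l}\otimes(\pi^{\otimes(j-|\mu_l|)}\otimes\sigma)(f_l)\in B(H^{\otimes j}\otimes K_\sigma).$$
The matrix entries of $x_j(\sigma)$ are the images under $\sigma$ of elements of $C_c(G)$ which do not depend on $\sigma$.
Looking at finite corners, we see that $\sigma\prec\sigma'$ implies $\|x_j(\sigma)\|\leq\|x_j(\sigma')\|$.
Now $\rho(x)$ is diagonal with respect to
$$K=\bigoplus_{j<k}V_j(H^{\otimes j}\otimes K^0)\oplus V_k(H^{\otimes k}\otimes K),$$
with blocks $x_j(\rho^0)$ for $j<k$ and $x_k(\rho|_G)$.
Hence $\|\rho(x)\|\leq\|\rho'(x)\|$, and this inequality extends to all $x\in E(A)$.
If $\rho'(y)=0$, then $\rho'(E(y^*y))=0$ by gauge invariance.
So $\rho(E(y^*y))=0$, and $\rho(y)=0$ by (\ref{Ezero}).
\end{proof}

In particular $\sigma\prec\sigma'$ implies $\Lambda_\sigma\prec\Lambda_{\sigma'}$.

\begin{corollary}\label{reduced}
A representation $\rho$ of $\cT\rtimes G$ or of $\On\rtimes G$ factors through the corresponding reduced crossed product if and only if $\rho|_G\prec\lambda$.
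\end{corollary}

\begin{proof}
A regular representation induced from a faithful one has a gauge invariant kernel and restricts to a multiple of $\lambda$.
This gives necessity.
For $\On$ with $n<\infty$, sufficiency follows from Lemma~\ref{compare}, since $\rho^0=0$.
The regular representation induced from the faithful Fock representation of $\cT$ is equivalent to $\Lambda_\lambda$, through the unitary $\xi(g)\mapsto F(g)\xi(g)$.
Since $\rho^0\prec\lambda=\Lambda_\lambda^0$, Lemma~\ref{compare} applies to $\cT$ as well.
\end{proof}

Let $P_m$ be the projection of $H$ onto the span of $\{e_i\}_{i\leq m}$, so that $P_m=1$ if $m\geq n$.

\begin{definition}
For a closed set $X\subset\Gamma$ and $\sigma=\sigma_X$, let $X^\ess\subset\Gamma$ be the hull of the ideal
$$\{f\in C^*(G)\mid(\pi\otimes\sigma)(f)\in\K(H)\otimes\sigma(C^*(G))\}.$$
For an ideal $I=\ker\rho$ of $A$, we put
$$X_I=\supp\rho|_G,\qquad W_I=\{\gamma\in\Gamma\mid\Lambda_\gamma(I)=0\}.$$
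\end{definition}

The operator $(\pi\otimes\sigma)(f)(P_m\otimes1)$ always belongs to $\K(H)\otimes\sigma(C^*(G))$.
So $(\pi\otimes\sigma)(f)$ is a multiplier of this algebra, and $f$ lies in the above ideal if and only if $\|(\pi\otimes\sigma)(f)((1-P_m)\otimes1)\|\to0$.
As in the proof of Lemma~\ref{compare}, these norms depend only on $X$.
Note that $X^\ess=\emptyset$ when $n<\infty$.

\begin{proposition}\label{W}
For $I=\ker\rho$ we have $W_I=\supp\rho^0\cup X_I^\ess$.
Moreover $\Lambda_\sigma(I)=0$ if and only if $\supp\sigma\subset W_I$.
\end{proposition}

\begin{proof}
Put $p_m=1-\sum_{i\leq m}S_iS_i^*$.
By (\ref{rec}),
$$\|\rho(fp_m)\|=\max\big\{\|\rho^0(f)\|,\ \|(\pi\otimes\rho|_G)(f)((1-P_m)\otimes1)\|\big\}.$$
Thus $J=\{f\in C^*(G)\mid\|\rho(fp_m)\|\to0\}$ is the ideal with hull $\supp\rho^0\cup X_I^\ess$.
It suffices to show that $\Lambda_\sigma\prec\rho$ if and only if $\sigma(J)=0$.

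If $\Lambda_\sigma\prec\rho$, then $\|\sigma(f)\|\leq\|\Lambda_\sigma(fp_m)\|\leq\|\rho(fp_m)\|$, and so $\sigma(J)=0$.
For the converse take $f\notin J$.
There are unit vectors $\eta_m\in p_mK$ with $\inf_m\|\rho(f)\eta_m\|>0$.
Lemma~\ref{limit} gives $\rho'\prec\rho$ and a vacuum vector $\eta$ with $\rho'(f)\eta\neq0$.
Hence $\sigma_f=(\rho')^0$ satisfies $\sigma_f(f)\neq0$ and $\Lambda_{\sigma_f}\prec\rho$.
If $\sigma(J)=0$, then $\sigma\prec\bigoplus_{f\notin J}\sigma_f$, and therefore $\Lambda_\sigma\prec\rho$.
\end{proof}

\begin{definition}
A vector $\eta$ in a representation of $A$ is {\em symmetric} if $S_\mu^*\eta=S_{\mu'}^*\eta$ whenever the word $\mu'$ is a rearrangement of $\mu$.
\end{definition}

Let $\rho$ be of Cuntz type, so that every $V_k$ is unitary.
The symmetric group $\fS_k$ acts on $K\cong H^{\otimes k}\otimes K$ by permuting the first $k$ factors, as in \cite{DR}.
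These actions are compatible with the inclusions $\fS_k\subset\fS_{k+1}$ and commute with $\rho|_G$.
The normal unital endomorphism $\theta(y)=\sum_iS_iyS_i^*$ of $B(K)$ satisfies $\theta(y)S_i=S_iy$, and it shifts permutations by one place.
Let $q_k^+$ and $q_k^-$ be the symmetrizer and the antisymmetrizer of $\fS_k$.
Both sequences of projections decrease, and $q=\lim_kq_k^+$ is the projection onto the space of symmetric vectors.

\begin{lemma}\label{fermi}
We have $\|S_i^*q_k^-\|\leq k^{-1/2}$, and $q_k^-\to0$ strongly.
\end{lemma}

\begin{proof}
The operator $\sum_{l=0}^{k-1}\theta^l(S_iS_i^*)$ counts the occurrences of $e_i$ among the first $k$ factors, so it is at most $1$ on antisymmetric tensors.
Its $k$ terms have the same compression by $q_k^-$.
Hence $q_k^-S_iS_i^*q_k^-\leq1/k$.
The range of $\lim_kq_k^-$ is then contained in $K^0=0$.
\end{proof}

We use the branching rule for symmetric groups in the following form \cite{Sa}.
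If a Young diagram with $M$ boxes contains a diagram with $m$ boxes, then the corresponding irreducible representation of $\fS_M$, restricted to $\fS_m$, contains the representation given by the smaller diagram.
The next proof adapts the method of \cite{Cu} for implementing $E$ by isometries.
Here the operators have to commute with $G$, so we build them from permutations.

\begin{proposition}\label{aperiodic}
If $\rho$ is of Cuntz type and has no nonzero symmetric vector, then $\ker\rho$ is gauge invariant.
\end{proposition}

\begin{proof}
By (\ref{Ezero}), it suffices to prove $\|\rho(E(x))\|\leq\|\rho(x)\|$ for $x\in A_0$.
Choose $k\geq1$ bounding the lengths of the words which occur in $x$.
Let $B=\{1,\ldots,2k+2\}\setminus\{1,k+2\}$, and define projections in $\C[\fS_{2k+2}]$ by
\begin{align*}
r_+&=(\mbox{symmetrizer of }B)\cdot(\mbox{antisymmetrizer of }\{1,k+2\}),\\
r_-&=(\mbox{antisymmetrizer of }B)\cdot(\mbox{symmetrizer of }\{1,k+2\}).
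\end{align*}
For $1\leq d\leq k$, both $1+d$ and $k+2+d$ lie in $B$.
Their transposition acts as $\pm1$ on the range of $r_\pm$, and as $\mp1$ on the range of $\theta^d(r_\pm)$.
Hence
\begin{equation}\label{marker}
r_+\theta^d(r_+)=r_-\theta^d(r_-)=0\qquad(1\leq d\leq k).
\end{equation}

Let $M>(2k)^2$.
A Young diagram with $M$ boxes has a row or a column of length at least $2k+1$.
Unless it is a single row or a single column, it therefore contains the diagram $(2k+1,1)$ or its transpose.
These two diagrams give the standard representation of $\fS_{2k+2}$, on the vectors of $\C^{2k+2}$ with coordinate sum zero, and its product with the sign.
The vector $\delta_1-\delta_{k+2}$ lies in the range of $r_+$ in the first, and of $r_-$ in the second.
So $r_+$ or $r_-$ is nonzero in each simple summand of $\C[\fS_M]$ other than the trivial one and the sign.
Using matrix units in these summands, we find finitely many $w_j\in\C[\fS_M]$, each satisfying $w_j=r_+w_j$ or $w_j=r_-w_j$, such that
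$$\sum_jw_j^*w_j=1-q_M^+-q_M^-.$$
For $|\mu|,|\nu|\leq k$ we have
$$\sum_j\theta^k(w_j^*)S_\mu fS_\nu^*\theta^k(w_j)=S_\mu f\Big(\sum_j\theta^{k-|\mu|}(w_j^*)\theta^{k-|\nu|}(w_j)\Big)S_\nu^*.$$
By (\ref{marker}), this is zero if $|\mu|\neq|\nu|$.
Otherwise it equals $S_\mu fS_\nu^*\theta^k(1-q_M^+-q_M^-)$.
Consequently
$$\|\rho(E(x))\theta^k(1-q_M^+-q_M^-)\|=\Big\|\sum_j\theta^k(w_j)^*\rho(x)\theta^k(w_j)\Big\|\leq\|\rho(x)\|.$$
As $M\to\infty$, both $q_M^+$ and $q_M^-$ tend to zero strongly, by the assumption and Lemma~\ref{fermi}.
This proves the inequality.
\end{proof}

\section{Representations induced from the sphere}\label{SPH}

Let $\Ball$ be the closed unit ball of $H$ with the weak topology, let $\Sph\subset\Ball$ be the unit sphere, and put $D=C(\Ball)\rtimes G$.
The functions $\zeta_i(v)=\ip{v}{e_i}$ transform under $G$ in the same way as the $S_i$.
We put $\zeta_\mu=\zeta_{i_1}\cdots\zeta_{i_k}$.
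By the Stone--Weierstrass theorem and the relation $f\zeta_j=\sum_i\zeta_i\,(\pi_{ij}f)$, the elements $\zeta_\mu f\bar\zeta_\nu$ span a dense subspace of $D$.
We denote also by $\beta$ the action of $\T$ on $D$ which fixes $C^*(G)$ and multiplies each $\zeta_i$ by $t$.

\begin{definition}
A representation $\tau$ of $D$ is {\em spherical} if its spectral measure is concentrated on $\Sph$, that is, if the operators $N_i=\tau(\zeta_i)$ satisfy $\sum_iN_iN_i^*=1$ strongly.
We denote by $Z$ the set of kernels of irreducible spherical representations, with the relative topology from $\Prim D$.
\end{definition}

If $n<\infty$, then $Z=\Prim(C(\Sph)\rtimes G)$, and the next lemma is obvious.

\begin{lemma}\label{baire}
If $\tau$ is spherical, then $Z\cap\supp\tau$ is dense in $\supp\tau$.
\end{lemma}

\begin{proof}
The set $O_k=\{v\in\Ball\mid\|v\|>1-1/k\}$ is open and invariant.
A representation is spherical if and only if it is nondegenerate on each ideal $D_k=C_0(O_k)\rtimes G$.
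Hence $Z=\bigcap_k\Prim D_k$.
Since $\tau(D_k)$ acts nondegenerately, it is an essential ideal of $\tau(D)$.
So $\Prim D_k\cap\supp\tau$ is open and dense in $\supp\tau$, which is a Baire space \cite[3.4.13]{Di}.
\end{proof}

Thus the spherical representations up to $\sim$ correspond to the closed subsets of $Z$.
For such a set $Y$, we denote by $\tau_Y$ any spherical representation with $Z\cap\supp\tau_Y=Y$.

Let $\tau$ be spherical, acting on $L$.
Then $H\otimes L$ carries a spherical representation $\pi\otimes\tau$, in which $C(\Ball)$ acts on the second factor and $G$ acts diagonally.
The map
$$R:L\to H\otimes L,\qquad R\eta=\sum_ie_i\otimes N_i^*\eta,$$
is an isometry which intertwines $\tau$ and $\pi\otimes\tau$.
Over the point $v\in\Sph$, it is the map $\eta\mapsto v\otimes\eta$.

\begin{definition}
We denote by $\partial\tau$ the subrepresentation of $\pi\otimes\tau$ on $L^\partial=(H\otimes L)\ominus RL$, so that $\pi\otimes\tau\cong\tau\oplus\partial\tau$.
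For a closed set $Y\subset Z$, we define closed subsets of $\Gamma$ by
$$Y|_G=\supp(\tau_Y|_G),\qquad\partial Y=\supp(\partial\tau_Y|_G).$$
\end{definition}

For $f\in C^*(G)$, the operator $0\oplus\partial\tau(f)=(\pi\otimes\tau)(f)-R\tau(f)R^*$ has the matrix entries $\tau(\pi_{ij}f-\bar\zeta_if\zeta_j)$.
Hence $\tau\prec\tau'$ implies $\partial\tau|_G\prec\partial\tau'|_G$, and $\partial Y$ is well defined.

We now define a representation $\Ind\tau$ of $A$ of Cuntz type.
It is the minimal isometric dilation \cite{Po} of $(N_i)$, equipped with the natural action of $G$.
Its space is
$$K=L\oplus\bigoplus_{k\geq0}H^{\otimes k}\otimes L^\partial.$$
We have $H\otimes K=RL\oplus L^\partial\oplus\bigoplus_{k\geq1}H^{\otimes k}\otimes L^\partial$, and we let $V$ be $R^*$ on $RL$ and the identity on the other summands.
By construction and (\ref{rec}),
\begin{equation}\label{IndG}
(\Ind\tau)|_G=\tau|_G\oplus(F\otimes\partial\tau|_G)\sim F\otimes\tau|_G.
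\end{equation}
The subspace $L$ is cyclic and $G$-invariant, and $S_i^*|_L=N_i^*$.
Writing $x_\tau$ for the compression of $(\Ind\tau)(x)$ to $L$, we get
\begin{equation}\label{compress}
(S_\mu fS_\nu^*)_\tau=\tau(\zeta_\mu f\bar\zeta_\nu).
\end{equation}
This formula determines the inner products of the vectors in $AL$.
So the three properties of $L$ just listed characterize $\Ind\tau$.
In particular, $\Ind$ commutes with direct sums and $(\Ind\tau)\circ\beta_t\cong\Ind(\tau\circ\beta_t)$.

\begin{lemma}\label{continuous}
If $\tau\prec\tau'$, then $\Ind\tau\prec\Ind\tau'$.
\end{lemma}

\begin{proof}
By (\ref{compress}), we have $\|x_\tau\|\leq\|x_{\tau'}\|$ for $x\in A_0$, and hence for $x\in A$.
By cyclicity, $(\Ind\tau)(x)=0$ if and only if $(axb)_\tau=0$ for all $a,b\in A$.
\end{proof}

For finite $n$ and without a group action, the following lemma is due to Bhat, Bhattacharyya and Dey \cite{BBD}.

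\begin{lemma}\label{decomp}
Let $\rho$ be of Cuntz type.
Its space $L=qK$ of symmetric vectors carries a spherical representation $\tau$ with $N_i^*=S_i^*|_L$.
We have $\rho\cong\Ind\tau\oplus\rho'$, where $\rho'$ has no nonzero symmetric vector.
\end{lemma}

\begin{proof}
The space $L$ is invariant under $G$ and the $S_i^*$.
The operators $N_i=qS_i|_L$ commute, and $\sum_iN_iN_i^*=1$.
We show that $N_i^*N_j=N_jN_i^*$.
For $\eta,\eta'\in L$, the vectors $S_j\eta$ and $S_i\eta'$ are fixed by every permutation which fixes $1$.
We also have
$$q_{k+1}^+=\frac1{k+1}\Big(1+\sum_{l=2}^{k+1}(1\ l)\Big)\theta(q_k^+),\qquad S_i^*\,(1\ 2)\,S_j=S_jS_i^*,$$
and $(1\ l)=(2\ l)(1\ 2)(2\ l)$ for $l\geq3$.
Therefore
$$\ip{S_i\eta'}{q_{k+1}^+S_j\eta}=\frac{\delta_{ij}}{k+1}\ip{\eta'}{\eta}+\frac k{k+1}\ip{S_j^*\eta'}{S_i^*\eta}.$$
Letting $k\to\infty$, we obtain $\ip{N_i\eta'}{N_j\eta}=\ip{N_j^*\eta'}{N_i^*\eta}$, as required.
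So the $N_i$ define a representation of $C(\Ball)$ concentrated on $\Sph$.
It is covariant because $q$ commutes with $G$.
The subrepresentation generated by $L$ is $\Ind\tau$, and its complement is orthogonal to $L$.
\end{proof}

\begin{theorem}\label{standard}
For every representation $\rho$ of $A$, there are a unitary representation $\sigma$ and a spherical representation $\tau$ such that $\rho\sim\Lambda_\sigma\oplus\Ind\tau$.
\end{theorem}

\begin{proof}
Call representations of the form $\Lambda_\sigma\oplus\Ind\tau$ standard.
By the Wold decomposition and Lemma~\ref{decomp}, we may assume that $\rho$ is of Cuntz type and has no nonzero symmetric vector.
Then $\ker\rho$ is gauge invariant by Proposition~\ref{aperiodic}.

Take $f\in C^*(G)$ with $\rho(f)\neq0$.
A Young diagram with $m^2$ boxes has a row or a column of length at least $m$.
So $q_m^+$ or $q_m^-$ is nonzero in each simple summand of $\C[\fS_{m^2}]$.
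We can thus write $1=\sum_jw_j^*w_j$ in this algebra, with $w_j=q_m^+w_j$ or $w_j=q_m^-w_j$ for each $j$.
Since $\rho(f^*f)=\sum_jw_j^*\rho(f^*f)w_j$, we get
$$\|\rho(f)\|=\max\{\|\rho(f)q_m^+\|,\|\rho(f)q_m^-\|\}.$$
Choose a unit vector $\eta_m$ in $q_m^+K$ or in $q_m^-K$ with $\|\rho(f)\eta_m\|\geq\|\rho(f)\|/2$.
Let $\mu'$ be a rearrangement of a word $\mu$, and let $m\geq|\mu|$.
The vector $(S_\mu^*-S_{\mu'}^*)\eta_m$ is zero if $\eta_m\in q_m^+K$, and has norm at most $2m^{-1/2}$ if $\eta_m\in q_m^-K$, by Lemma~\ref{fermi}.
So Lemma~\ref{limit} gives $\rho'\prec\rho$ and a symmetric vector $\eta$ with $\rho'(f)\eta\neq0$.
Decompose $\rho'$ into a standard representation $\rho_f$ and a representation with no nonzero symmetric vector.
The components of $\eta$ are symmetric, so the second one vanishes.
Hence $\rho_f\prec\rho$ and $\rho_f(f)\neq0$.

The direct sum $\rho_1$ of the $\rho_f\circ\beta_t$, over all such $f$ and all $t\in\T$, is standard.
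We have $\rho_1\prec\rho$ because $\ker\rho$ is gauge invariant.
On the other hand $\ker\rho_1$ is gauge invariant, $\rho|_G\prec\rho_1|_G$ and $\rho^0=0$.
Thus $\rho\prec\rho_1$ by Lemma~\ref{compare}.
\end{proof}

\section{The ideal structures}\label{IDEAL}

\subsection{Invariant pairs}

\begin{definition}
For an ideal $I$ of $A$, we put $Y_I=\{z\in Z\mid(\Ind z)(I)=0\}$.
For closed sets $W\subset\Gamma$ and $Y\subset Z$, we put $I_{W,Y}=\ker(\Lambda_{\sigma_W}\oplus\Ind\tau_Y)$.
\end{definition}

By Lemmas~\ref{baire} and~\ref{continuous}, the set $Y_I$ is closed, and $(\Ind\tau)(I)=0$ if and only if $Z\cap\supp\tau\subset Y_I$.
Together with Proposition~\ref{W} and Theorem~\ref{standard}, this gives
\begin{equation}\label{inj}
I=I_{W_I,Y_I}\quad\mbox{for every ideal $I$ of $A$.}
\end{equation}
It remains to find out which pairs occur.

\begin{proposition}\label{Y}
Let $\sigma$ be a unitary representation and $\tau$ a spherical representation, and put $\kappa=F\otimes(\sigma\oplus\partial\tau|_G)$.
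For $z\in Z$, we have $\Ind z\prec\Lambda_\sigma\oplus\Ind\tau$ if and only if $z\prec\tau$ or $z|_G\prec\kappa$.
\end{proposition}

\begin{proof}
Put $\rho=\Lambda_\sigma\oplus\Ind\tau$.
We first show that
\begin{equation}\label{rot}
(\Ind\partial\tau)\circ\beta_t\prec\Ind\tau\qquad(t\in\T).
\end{equation}
Write $N_\mu=\partial\tau(\zeta_\mu)$, and define isometries from $L^\partial$ into the space of $\Ind\tau$ by
$$j_k\eta=\sum_{|\mu|=k}e_\mu\otimes N_\mu^*\eta\in H^{\otimes k}\otimes L^\partial.$$
They intertwine the representations of $G$, have mutually orthogonal ranges, and satisfy $S_i^*j_k=j_{k-1}N_i^*$ for $k\geq1$.
Hence for $k\geq|\mu|,|\nu|$ we have
$$j_k^*S_\mu fS_\nu^*j_k=\delta_{|\mu|,|\nu|}\,\partial\tau(\zeta_\mu f\bar\zeta_\nu).$$
It follows that $j_k^*(\Ind\tau)(x)j_k\to E(x)_{\partial\tau}$ for all $x\in A$.
If $(\Ind\tau)(x)=0$, then $E(a^*x^*xa)_{\partial\tau}=0$ for all $a\in A$.
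By positivity, $(\Ind\partial\tau)(\beta_t(xa))$ vanishes on $L^\partial$ for all $t$ and $a$.
Since $L^\partial$ is cyclic, (\ref{rot}) follows.

If $z\prec\tau$, then $\Ind z\prec\rho$ by Lemma~\ref{continuous}.
Suppose that $z|_G\prec\kappa$.
The representation $\rho'=\Lambda_\sigma\oplus\bigoplus_t(\Ind\partial\tau)\circ\beta_t$ has a gauge invariant kernel.
By (\ref{IndG}),
$$(\Ind z)|_G\sim F\otimes z|_G\prec F\otimes\kappa\sim\kappa\sim\rho'|_G.$$
So Lemma~\ref{compare} and (\ref{rot}) give $\Ind z\prec\rho'\prec\rho$.

Conversely, suppose that $\Ind z\prec\rho$ and $z|_G\not\prec\kappa$.
Choose $f\in C^*(G)$ with $\kappa(f)=0$ and $z(f)\neq0$.
Since $\rho|_G=\tau|_G\oplus\kappa$, we have $\rho(f)=\tau(f)\oplus0$.
Take finite sums $x=\sum_lS_{\mu_l}f_lS_{\nu_l}^*\in A$ and $y=\sum_l\zeta_{\mu_l}f_l\bar\zeta_{\nu_l}\in D$.
By (\ref{compress}),
$$\|z(fyf^*)\|\leq\|(\Ind z)(fxf^*)\|\leq\|\rho(fxf^*)\|=\|\tau(fyf^*)\|.$$
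By density, $\|z(fyf^*)\|\leq\|\tau(fyf^*)\|$ for all $y\in D$.
Hence $z(f)\,z(\ker\tau)\,z(f)^*=0$.
If $z(\ker\tau)$ were nonzero, it would act irreducibly, and this would force $z(f)=0$.
Therefore $z\prec\tau$.
\end{proof}

\begin{definition}\label{pair}
A pair $(W,Y)$ of closed sets $W\subset\Gamma$ and $Y\subset Z$ is {\em $\pi$-invariant} if
\begin{enumerate}
\item[(i)] $\big(F(W\cup Y|_G)\big)^\ess\subset W$, and
\item[(ii)] every $z\in Z$ with $\supp z|_G\subset F(W\cup\partial Y)$ belongs to $Y$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
The maps $I\mapsto(W_I,Y_I)$ and $(W,Y)\mapsto I_{W,Y}$ are mutually inverse, inclusion reversing bijections between the ideals of $\cT\rtimes G$ and the $\pi$-invariant pairs.
The ideals of $\cT\rtimes_rG$ correspond to the $\pi$-invariant pairs with $W\cup Y|_G\subset\Gamma_r$.
\end{theorem}

\begin{proof}
Let $(W,Y)$ be any pair of closed sets, and put $I=I_{W,Y}$.
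By (\ref{IndG}) we have $X_I=F(W\cup Y|_G)$.
Propositions~\ref{W} and~\ref{Y} give
\begin{align*}
W_I&=W\cup\big(F(W\cup Y|_G)\big)^\ess,\\
Y_I&=Y\cup\{z\in Z\mid\supp z|_G\subset F(W\cup\partial Y)\}.
\end{align*}
So $(W_I,Y_I)=(W,Y)$ if and only if $(W,Y)$ is $\pi$-invariant.
Combined with (\ref{inj}), this proves the first assertion.
The second follows from Corollary~\ref{reduced}, because $F\Gamma_r=\Gamma_r$.
\end{proof}

For $n=\infty$, this theorem classifies the ideals of ${\mathcal O}_\infty\rtimes G$ and of ${\mathcal O}_\infty\rtimes_rG$.

\subsection{When $n$ is finite}

In this case the conditions simplify.

\begin{definition}
Let $n<\infty$.
A closed set $Y\subset\Prim(C(\Sph)\rtimes G)$ is {\em $\pi$-invariant} if it contains every $z$ with $\supp z|_G\subset\partial Y$.
\end{definition}

\begin{theorem}\label{mainfinite}
Let $n<\infty$.
The maps $I\mapsto Y_I$ and $Y\mapsto\ker\Ind\tau_Y$ are mutually inverse, inclusion reversing bijections between the ideals of $\On\rtimes G$ and the $\pi$-invariant subsets of $\Prim(C(\Sph)\rtimes G)$.
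The ideals of $\On\rtimes_rG$ correspond to the $\pi$-invariant sets with $Y|_G\subset\Gamma_r$.
\end{theorem}

\begin{proof}
By Proposition~\ref{W}, an ideal $I$ of $A$ comes from $\On\rtimes G$ if and only if $W_I=\emptyset$.
Condition (i) of Definition~\ref{pair} is void.
In view of Theorem~\ref{main} and Corollary~\ref{reduced}, we only have to show that $F\partial Y=\partial Y$ for a $\pi$-invariant set $Y$.
Put $\tau=\tau_Y$.
Every $z\in\supp\partial\tau$ satisfies $z|_G\prec\partial\tau|_G$, and so lies in $Y$.
Thus $\partial\tau\prec\tau$, and
$$\pi\otimes\partial\tau|_G\cong\partial\tau|_G\oplus\partial\partial\tau|_G\prec\partial\tau|_G.$$
By iteration, $F\otimes\partial\tau|_G\prec\partial\tau|_G$.
\end{proof}

\subsection{Primitive ideals}

We return to arbitrary $n$, and put $P_z=\ker\Ind z$ for $z\in Z$.

\begin{lemma}\label{irr}
For $z\in Z$, the representation $\Ind z$ is irreducible.
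\end{lemma}

\begin{proof}
Let $L$ be the space of $z$, and let $L'\supset L$ be the space of symmetric vectors of $\Ind z$.
By Lemma~\ref{decomp}, $S_i^*|_{L'}$ is normal.
Its restriction to the invariant subspace $L$ is also normal, so $L$ reduces it.
Hence $L'\ominus L$ is invariant under all $S_i^*$, and is thus orthogonal to every $S_\mu L$.
This shows that $L'=L$.
The commutant of $\Ind z$ therefore preserves $L$.
There it commutes with $z$, and so acts by scalars.
Since $L$ is cyclic, the commutant is trivial.
\end{proof}

The name in the following definition is borrowed from the bad sets of \cite{Ka1}.

\begin{definition}
A point $z\in Z$ is {\em bad} if it is not fixed by the action $\beta$ of $\T$ on $Z$, and $z|_G\not\prec F\otimes\partial z|_G$.
\end{definition}

\begin{theorem}\label{badthm}
The map $z\mapsto P_z$ is a bijection from the set of bad points onto the set of primitive ideals of $A$ which are not gauge invariant.
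Hence all ideals of $\On\rtimes G$ are gauge invariant if and only if there is no bad point.
All ideals of $\On\rtimes_rG$ are gauge invariant if and only if there is no bad point $z$ with $z|_G\prec\lambda$.
\end{theorem}

\begin{proof}
Put $\kappa_z=F\otimes\partial z|_G$ and $Y(z)=\{z'\in Z\mid z'|_G\prec\kappa_z\}$.
The set $Y(z)$ is closed and $\T$-invariant.
By Proposition~\ref{Y}, we have $Y_{P_z}=\overline{\{z\}}\cup Y(z)$.
By (\ref{inj}), an ideal $I$ is gauge invariant if and only if $Y_I$ is $\T$-invariant.

If $z$ is not bad, then $z$ is fixed or $z\in Y(z)$.
In both cases $P_z$ is gauge invariant.
Suppose that $z$ is bad and $P_z$ is gauge invariant.
No $z\circ\beta_t$ lies in $Y(z)$, so $z\circ\beta_t\prec z$ for all $t$.
Then $z$ is fixed, a contradiction.

Let $z,z'$ be bad with $P_z=P_{z'}$.
If $z'\in Y(z)$, then $z|_G\prec(\Ind z)|_G\sim(\Ind z')|_G\prec\kappa_z$, which is impossible.
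Hence $z'\prec z$, and by symmetry $z=z'$ in $Z$.

By the Wold decomposition and Lemma~\ref{decomp}, an irreducible representation of $A$ is a Fock representation, or is of Cuntz type with no nonzero symmetric vector, or is $\Ind z$ for an irreducible spherical $z$.
In the first two cases its kernel is gauge invariant, by Proposition~\ref{aperiodic} in the second case.
This proves surjectivity.
The remaining assertions hold because every ideal is an intersection of primitive ideals, $\Ind z$ is of Cuntz type, and Corollary~\ref{reduced} applies.
\end{proof}

\begin{corollary}
Let $n<\infty$.
Suppose that $\det\pi$ generates a relatively compact subgroup of the character group of $G$, as is the case if $G$ is discrete or $\pi(G)\subset SU(n)$.
Then every ideal of $\On\rtimes G$ is gauge invariant.
\end{corollary}

\begin{proof}
The character $(\det\pi)^{-1}$ is a limit of positive powers of $\det\pi$.
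Hence $\bar\pi\cong\bigwedge^{n-1}\pi\otimes(\det\pi)^{-1}\prec F$.
For $z\in Z$, the map
$$\eta\mapsto\sum_i\bar e_i\otimes(1-RR^*)(e_i\otimes\eta)$$
intertwines $z|_G$ and $\bar\pi\otimes\partial z|_G$.
Since $R^*(e_i\otimes\eta)=N_i\eta$, it multiplies norms by $\sqrt{n-1}$.
So $z|_G\prec F\otimes\partial z|_G$, and $z$ is not bad.
\end{proof}

\section{Simplicity and primitivity}\label{SIMPLE}

In this section we treat the reduced crossed product, for $2\leq n\leq\infty$.

\begin{proposition}\label{detect}
A representation $\rho$ of $\On\rtimes_rG$ with $\lambda\prec\rho|_G$ is faithful.
Equivalently, every nonzero ideal of $\On\rtimes_rG$ has nonzero intersection with $C^*_r(G)$.
\end{proposition}

\begin{proof}
Let $n=\infty$.
There is a unitary on $L^2(G,H)$ which turns $\pi\otimes\lambda$ into $1\otimes\lambda$, and $P_m\otimes1$ into the multiplication by $g\mapsto\pi(g)^{-1}P_m\pi(g)$.
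For $h\in L^2(G)$, the image of $e_l\otimes h$ under this multiplication operator tends to zero as $l\to\infty$, by dominated convergence.
Hence $\|(\pi\otimes\lambda)(f)((1-P_m)\otimes1)\|=\|\lambda(f)\|$ for all $m$, and $\Gamma_r^\ess=\Gamma_r$.
Proposition~\ref{W} gives $\Lambda_\lambda\prec\rho$, so $\rho$ is faithful.

Let $n<\infty$.
We may assume that $\rho=\Ind\tau_Y$, with $Y$ a $\pi$-invariant set.
Suppose that $f\in C^*(G)$ is annihilated by $F\otimes\partial\tau_Y|_G$.
Then $\rho(f)$ vanishes on the orthogonal complement of the space $L$ of $\tau_Y$.
This complement contains $q_2^-K$, which carries the representation $\bigwedge^2\pi\otimes\rho|_G\sim\lambda$.
So $\lambda(f)=0$, and we have shown that $\Gamma_r\subset F\partial Y=\partial Y$.
Hence $Y$ contains every $z$ with $z|_G\prec\lambda$, and $\rho$ is faithful by Theorem~\ref{mainfinite}.
\end{proof}

Simplicity was characterized in \cite{Ki} for abelian groups and in \cite{MS} for general groups, by other methods.
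In our terms the criterion is the following.

\begin{theorem}\label{simple}
For $n<\infty$, the algebra $\On\rtimes_rG$ is simple if and only if $\lambda\prec F\otimes z|_G$ for every $z\in Z$ with $z|_G\prec\lambda$.
The algebra ${\mathcal O}_\infty\rtimes_rG$ is simple if and only if $\lambda\prec F\otimes\gamma$ for every $\gamma\in\Gamma_r$.
\end{theorem}

\begin{proof}
If the algebra is simple, then $\Ind z$, respectively $\Lambda_\gamma$, is faithful.
This gives the stated conditions.
Conversely, assume them, and let $\rho$ be a nonzero representation of the reduced crossed product.
If $n<\infty$, then $\Ind z\prec\rho$ for some $z$ by Theorem~\ref{mainfinite}, and so $\lambda\prec F\otimes z|_G\prec\rho|_G$.
If $n=\infty$, then $\gamma\prec\rho|_G$ for some $\gamma\in\Gamma_r$, and $\lambda\prec F\otimes\gamma\prec\rho|_G$ by (\ref{rec}).
In both cases $\rho$ is faithful by Proposition~\ref{detect}.
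\end{proof}

Let $G_0=\ker\pi$.
We say that $C^*_r(G_0)$ is {\em $G$-prime} if any two nonzero ideals which are invariant under conjugation by $G$ have a nonzero product.

\begin{theorem}\label{prime}
The algebra $\On\rtimes_rG$ is prime if and only if $C^*_r(G_0)$ is $G$-prime.
In particular, if $G$ is second countable and $\pi$ is faithful, then $\On\rtimes_rG$ is primitive.
\end{theorem}

\begin{proof}
The algebra $C^*_r(G_0)$ embeds into $M(\On\rtimes_rG)$, where it commutes with $\On$.
So two nonzero $G$-invariant ideals with zero product generate two nonzero ideals of $\On\rtimes_rG$ with zero product.

Conversely, let $I_1,I_2$ be nonzero ideals of $\On\rtimes_rG$ with $I_1I_2=0$.
By Proposition~\ref{detect}, the ideals $J_k=I_k\cap C^*_r(G)$ are nonzero.
We have $J_1xJ_2=0$ for $x\in\On$.
Slicing a regular representation, we get $J_1\varphi J_2=0$ on $L^2(G)$ for every function $\varphi(g)=\psi(\alpha_{g^{-1}}(x))$, where $x\in\On$ and $\psi$ is a bounded functional on $\On$.
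Taking $x=S_\mu S_\nu^*$, we see that these functions include all monomials in the $\pi_{ij}$ and $\bar\pi_{ij}$.
The monomials span a unital $*$-algebra which separates the points of $G/G_0$.
By the Stone--Weierstrass theorem on compact subsets, its strong closure contains $C_0(G/G_0)$.
Hence $J_1C_0(G/G_0)J_2=0$.

By Green's imprimitivity theorem (see \cite[Chapter 4]{Wi}), $C_c(G)$ completes to a Hilbert $C^*_r(G_0)$-module ${\mathcal E}$ with ${\mathcal E}\otimes_{C^*_r(G_0)}L^2(G_0)\cong L^2(G)$.
The algebra $C^*_r(G)$ acts on ${\mathcal E}$ by left convolution, and $\K({\mathcal E})$ is the closed span of $C_0(G/G_0)C^*_r(G)$.
So $J_1\K({\mathcal E})J_2=0$.
The closed spans of $\ip{{\mathcal E}}{J_k{\mathcal E}}$, $k=1,2$, are therefore nonzero ideals of $C^*_r(G_0)$ with zero product.
They are $G$-invariant, because right translation by $g\in G$ commutes with left convolution and, up to a positive scalar, changes inner products by the conjugation by $g$.

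The last assertion holds because separable prime $C^*$-algebras are primitive.
\end{proof}

\section{Examples and remarks}

In this section $n$ is finite and $G$ is second countable.
Let $G_v$ be the stabilizer of $v\in\Sph$.
A representation $\chi$ of $G_v$ induces, through the map $G/G_v\to\Sph$, a spherical representation $\tau_{v,\chi}$.
The decomposition $\pi|_{G_v}=\C v\oplus v^\perp$ shows that
$$\tau_{v,\chi}|_G=\Ind_{G_v}^G\chi,\qquad\partial\tau_{v,\chi}\cong\tau_{v,\,v^\perp\otimes\chi}.$$
If $\chi$ is irreducible, so is $\tau_{v,\chi}$.
Every point of $Z$ arises in this way if $\pi(G)$ is closed, by Mackey's theory, or if $G$ is amenable, by the Gootman--Rosenberg theorem (see \cite[Chapter 8]{Wi}).
In these cases the points of $Z$ and the conditions on them are expressed through the representations of the stabilizers.
Some input of this kind cannot be avoided, since $\On\rtimes G=\On\otimes C^*(G)$ when $\pi$ is trivial.

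\subsection{When $G$ is abelian}

Let $\pi=\omega_1\oplus\cdots\oplus\omega_n$ with $\omega_i$ in the dual group $\Gamma$, which we write additively.
As in \cite{Ka1}, let $\Omega_\I$ be the closed semigroup generated by all $\omega_j$ and by $-\omega_i$ for $i\in\I$.
Take $z=\tau_{v,\chi}$, where $\chi$ is the restriction of $\gamma\in\Gamma$.
Put $\I=\{i\mid\ip{e_i}{v}\neq0\}$ and fix $i\in\I$.
The support of $z|_G$ is the coset through $\gamma$ of the closed subgroup generated by $\{\omega_j\}_{j\in\I}$.
Moreover $v^\perp\cong\bigoplus_{j\neq i}\omega_j$ as a representation of $G_v$.
Hence
$$\supp(F\otimes z|_G)=\gamma+\Omega_\I,\qquad\supp(F\otimes\partial z|_G)=\bigcup_{j\neq i}(\gamma+\omega_j+\Omega_\I).$$
So $z|_G\prec F\otimes\partial z|_G$ if and only if $-\omega_j\in\Omega_\I$ for some $j\neq i$.
This always holds if $\I\neq\{i\}$.

Let $\I=\{i\}$.
The point $z$ is determined by, and determines, the closure of $Gv$ and $\chi$ \cite[Chapter 8]{Wi}.
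So $z$ is fixed by $\T$ exactly when $\omega_i$ has infinite order.
Thus bad points exist if and only if some $\omega_i$ has finite order and $-\omega_j\notin\Omega_{\{i\}}$ for all $j\neq i$.
This is the failure of Condition~5.1 of \cite{Ka1}.
The bad points over the circle $\T e_i$ then form $\Prim(C(\T e_i)\rtimes G)$, which is the space $\Gamma'\times\T$ of that paper.
Theorems~\ref{simple} and~\ref{prime} reduce to its criteria for simplicity and primitivity: $\Omega_{\{i\}}=\Gamma$ for all $i$, and $\ker\pi=\{0\}$, respectively.

\subsection{When $G$ is a motion group}

For abelian groups, bad points lie over eigenvectors of $\pi$.
This is no longer true in general.
Let $G=\C^2\rtimes U(2)$, and let $\pi$ be the quotient map onto $U(2)$, which is irreducible.
The action on $\Sph$ is transitive.
So $Z$ is the dual of $G_{e_1}=\C^2\rtimes U(1)$, where $U(1)$ rotates the second coordinate.

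We identify $\C^2$ with its dual group.
The dual of $G_{e_1}$ consists of characters $\chi_{a,m}$, given by the point $(a,0)\in\C^2$ and $m\in\Z$, and of the representations induced from the points $(a,b)$ with $b>0$.
The latter are unchanged by tensoring with $e_1^\perp$, so they are not bad.
The gauge action rotates the parameter $a$, so the points $\chi_{0,m}$ are fixed.

Let $a\neq0$.
Then $\gamma_{|a|,m}=\Ind_{G_{e_1}}^G\chi_{a,m}$ is irreducible and depends only on $|a|$ and $m$.
For fixed $|a|$, these representations form a closed discrete subset of $\Gamma$.
We have
$$e_1^\perp\otimes\chi_{a,m}=\chi_{a,m+1},\qquad\pi\otimes\gamma_{|a|,m}\cong\gamma_{|a|,m}\oplus\gamma_{|a|,m+1}.$$
For the corresponding point $z$, the support of $F\otimes\partial z|_G$ is therefore $\{\gamma_{|a|,l}\mid l>m\}$, which does not contain $z|_G=\gamma_{|a|,m}$.
Hence $z$ is bad.
By Theorem~\ref{badthm}, the primitive ideals of ${\mathcal O}_2\rtimes G$ which are not gauge invariant are parametrized by $(\C\setminus\{0\})\times\Z$.

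\end{document}
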